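\documentclass[]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bK}{\boldsymbol{K}}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[A Representation Theorem for VMCs]{A Representation Theorem for Virtual Markov Chains and the Scaling Limits of Finite Markov Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

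\begin{abstract}
A virtual Markov chain (VMC) is a sequence of Markov chains (MCs) on the sets $\{1,\ldots,N\}$, each obtained from the next by deleting the visits to the top state.
We determine all random transition rules for VMCs whose law is invariant under relabeling of the states: the ergodic ones arise by watching a strong Markov process at independent random points.
This extends Kingman's theorem from permutations to MCs.
The same method yields a limit theory for finite irreducible MCs, with no reversibility, mixing or geometric hypothesis.
Every sequence of such chains, run on the time scale of its mean hitting times, has a subsequence converging to a strong Markov process that hits points.
We identify all possible limits, and we show that convergence of the mean hitting times between random states implies convergence of the processes.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

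A \textit{virtual permutation} \cite{KOV} is a sequence of permutations of the sets $[N]=\{1,\ldots,N\}$ in which each term is obtained from the next by removing $N+1$ from its cycle.
Evans and Jaffe \cite{EJ} replaced permutations by Markov chains (MCs).
In a \textit{virtual Markov chain (VMC)} $\boldsymbol X=\{X_N\}$, the chain $X_N$ is the chain $X_{N+1}$ watched only while it is in $[N]$, called its \textit{trace} on $[N]$.
The sequence $\bK=\{K_N\}$ of transition matrices is a \textit{virtual transition matrix (VTM)}.

The basic structure theorem for virtual permutations is that of Kingman \cite{Kingman,KOV}.
Every ergodic conjugation-invariant random virtual permutation arises by dropping independent points on a family of circles and sending each point to the next one on its circle, with some labels left as fixed points.
No such description has been available for VMCs.
Evans and Jaffe built examples from the hitting locations of continuous-time processes.
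Jaffe \cite{Jaffe} proposed a Martin boundary theory to describe what the levels converge to, beginning with the $\sigma$-algebra $\bigcap_N\sigma(X_N,X_{N+1},\ldots)$.
Since $X_N$ is a function of $X_{N+1}$, that $\sigma$-algebra is all of $\sigma(\boldsymbol X)$, and we do not use the results of \cite{Jaffe}.
As with permutations, the interesting boundary appears when the labels are forgotten.
It is the set of ergodic laws of random VTMs that are \textit{exchangeable}, meaning invariant under relabeling.
Our first result determines this boundary.

Here is a way to produce exchangeable VTMs.
Let $Z$ be a strong Markov process on a compact metric space, and let $(\xi_j,c_j,p_j)$ be i.i.d.
Place a \textit{detector} with label $j$ at the point $\xi_j$.
It rings at rate $c_j$ per unit of local time that $Z$ spends there.
Set
\begin{equation}\label{eqn:sampled}
K_N(i,j):=p_i\one_{i=j}+(1-p_i)P_{\xi_i}(\text{$j$ is the first of the detectors $1,\ldots,N$ to ring}).
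\end{equation}
We call this a \textit{sampled VTM}; Definition~\ref{def:sampled} gives the details.
The following appears as Theorem~\ref{thm:rep} in the main body.

\begin{introthm}\label{thm:A}
The ergodic exchangeable laws on VTMs are exactly the laws of sampled VTMs. Every exchangeable law is a mixture of these.
\end{introthm}

Nothing is assumed about irreducibility, recurrence or reversibility.
Kingman's circles are the case in which $Z$ is a rotation.

The proof studies the trace of a large finite chain on a few random states, and it has consequences for all finite MCs.
Let $X$ be an irreducible continuous-time MC on a finite set, with stationary law $\pi$ and mean hitting times $H(x,y)$.
Its \textit{hitting array} is $(H(\xi_i,\xi_j))_{i,j\ge1}$, where the $\xi_i$ are i.i.d.\ with law $\pi$.
Its \textit{Kemeny constant} is $\tau=\E H(\xi_1,\xi_2)$.
A \textit{continuum chain} consists of a strong Markov process $Z$ with stationary law $\mu$, together with the law of a pair $(\xi,a)$ with $\xi\sim\mu$ and $a\ge0$.
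Its hitting array is
\begin{equation}\label{eqn:array}
H_{ij}:=E_{\xi_i}T_{\xi_j}+a_j\quad(i\ne j),\qquad H_{jj}:=0,
\end{equation}
where $T_y$ is the hitting time of $y$ and the $(\xi_j,a_j)$ are independent copies of $(\xi,a)$.
Again we put $\tau=\E H_{12}$.
The number $a_j$ is the extra time needed to find a particular state after reaching its macroscopic position.
The next statement summarizes Theorems~\ref{thm:limits}, \ref{thm:unique} and~\ref{thm:process}.

\begin{introthm}\label{thm:B}
Let $X^n$ be any irreducible MCs on finite sets $V_n$, with the unit of time chosen so that $\tau_n\le1$.
\begin{enumerate}
\item[(i)] Along a subsequence, the hitting arrays converge in law to that of a continuum chain with $\tau\le1$. Every continuum chain with $\tau\le1$ is such a limit.
\item[(ii)] The law of its hitting array determines a continuum chain up to isomorphism.
\item[(iii)] Whenever the hitting arrays converge, there are maps $f_n$ from $V_n$ to the state space of $Z$ such that the stationary processes $f_n(X^n)$ converge to $Z$.
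\end{enumerate}
\end{introthm}

The convergence in (iii) is that of finite-dimensional distributions, and also convergence in law for the topology of convergence in measure.
It cannot be improved to the Skorokhod topology in this generality (Example~\ref{ex:star}).
Theorem~\ref{thm:B} says that continuum chains compactify the finite MCs, as graphons compactify the finite graphs \cite{LS}.

The closest earlier results concern reversible chains.
Towsner \cite{Towsner}, following a conjecture of Aldous, used exchangeable arrays of transition densities to construct measure-theoretic limits of reversible chains under a bound on the traces of their semigroups.
Athreya, L\"ohr and Winter \cite{ALW} for trees, and Croydon \cite{Croydon} for general networks, deduced convergence of processes in the Skorokhod topology from convergence of resistance metric spaces.
Neither approach covers Theorem~\ref{thm:B}.
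Without reversibility the limit need not have transition densities, and the commute times do not determine it (Example~\ref{ex:cycles}).
There are analogues of Theorem~\ref{thm:A} for trees \cite{EGW,FHP,Gufler} and for Gram matrices \cite{DS}.
The term $a_j$ plays the role of the external branch lengths in \cite{Gufler} and of the diagonal term in \cite{DS}.
The study of a single countable chain through its finite traces goes back to Freedman \cite{Freedman}.

The proofs rest on two ideas.
First, we encode a chain by its resolvent densities between random states.
A general exchangeable array contains independent randomness for each pair of indices, but the resolvent equation rules this out.
The limit is therefore a true resolvent, and the Ray--Knight construction gives a process $Z$.
Second, the column $y$ of a finite resolvent is bounded by its diagonal entry.
This bound survives in the limit, and we show that it forces $Z$ to hit almost every point, with the limiting array given by its hitting probabilities.

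Section~\ref{sec:background} collects the results that we cite.
Section~\ref{sec:sampled} constructs sampled VTMs and proves the criterion for hitting points.
Section~\ref{sec:compact} proves a compactness theorem for resolvents.
From it we derive Theorem~\ref{thm:A} in Section~\ref{sec:rep} and Theorem~\ref{thm:B} in Section~\ref{sec:limits}.

\section{Background}\label{sec:background}

Throughout, $\N=\{1,2,\ldots\}$.
We use $P_x,E_x$ for Markov processes and $\P,\E$ for the sampling of points.
Convergence in law of an array refers to the product topology.

\subsection{Virtual Markov Chains}

Let $K$ be a substochastic matrix on a finite set.
The missing mass is sent to an absorbing state $0$.
For a subset $A$, the \textit{trace} $K_A(i,j)$ is the probability that the chain started at $i\in A$ visits $A$ at a positive time and that the first such visit is to $j$.
A VTM is a sequence $\bK=\{K_N\}$ in which $K_N$ is substochastic on $[N]$ and equals the trace of $K_{N+1}$ on $[N]$.
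This is the definition of \cite{EJ} with the row and column of $0$ omitted.
Hitting probabilities and expected numbers of visits do not depend on the level at which they are computed.

The finitary permutations of $\N$ act on VTMs by relabeling.
A random VTM is \textit{exchangeable} if its law is invariant, and \textit{ergodic} if moreover every invariant event is trivial.
Every exchangeable law is a mixture of ergodic ones.
If $\bK$ is ergodic, then reverse martingale convergence shows that almost every realization has the following property:
\begin{equation}\label{eqn:ergodic}
\parbox{0.8\textwidth}{for each $k$, the law of the trace of $K_N$ on a uniformly random ordered $k$-tuple of distinct states tends to the law of $K_k$ as $N\to\infty$.}
\end{equation}

\subsection{Exchangeable Arrays}

Our reference is \cite{Kallenberg}.
Write $\Av_kY_k:=\lim_N N^{-1}\sum_{k\le N}Y_k$.
Suppose that $(Y_k)$ is exchangeable with values in $[0,\infty)$.
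By de Finetti's theorem, almost surely its empirical distributions are tight, and $\Av_kY_k$ exists and is positive unless every $Y_k$ vanishes.

A jointly exchangeable array $(Y_{ij})$ with values in a Polish space is \textit{dissociated} if its restrictions to disjoint sets of indices are independent.
By the Aldous--Hoover theorem \cite[Chapter~7]{Kallenberg}, such an array can be realized as
\begin{equation}\label{eqn:AH}
Y_{ij}=F(\omega_i,\omega_j,\omega_{\{i,j\}})\quad(i\ne j),\qquad Y_{jj}=F_0(\omega_j),
\end{equation}
where $F,F_0$ are Borel and the $\omega$'s are independent and uniform on $[0,1]$.

\subsection{Ray Processes}

Our references are \cite{Getoor,Sharpe}.
Let $\X$ be a compact metric space.
Let $(U_\lambda)_{\lambda>0}$ be a resolvent of positive operators on $C(\X)$ with $\lambda U_\lambda1=1$.
A function $F\ge0$ is \textit{$1$-supermedian} if $\lambda U_{1+\lambda}F\le F$ for all $\lambda$.
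Ray's theorem states that if the continuous $1$-supermedian functions separate points, then $(U_\lambda)$ is the resolvent of a c\`adl\`ag strong Markov process $Z$, called a \textit{Ray process}.

The set $\X_0=\{x:P_x(Z_0=x)=1\}$ is Borel, and almost surely $Z_t\in\X_0$ for all $t\ge0$.
The restriction of $Z$ to $\X_0$ is a right process.
If stopping times $D_n$ increase to $D$, then $Z_D=\lim Z_{D_n}$ almost surely on the event that $D<\infty$ and $\lim Z_{D_n}\in\X_0$.
Conversely, every Borel right process embeds in a Ray process, so this class is no restriction in examples.

Put $T_y=\inf\{t>0:Z_t=y\}$ and $\psi_\lambda(x,y)=E_xe^{-\lambda T_y}$.
For $y\in\X_0$, the entrance times of open balls shrinking to $y$ increase almost surely to the entrance time of $y$.
It follows that $\psi_\lambda$ is jointly Borel.
Let
\[
\Delta(y):=1-\psi_1(y,y),
\]
and call $y$ \textit{regular} if $\Delta(y)=0$.
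A regular point has a local time $L^y$, that is, a continuous additive functional carried by $\{Z=y\}$ with $E_x\int e^{-t}dL^y_t=\psi_1(x,y)$; see \cite{BG,Sharpe}.
An irregular point is visited at a locally finite set of times, and we let $L^y$ jump by $\Delta(y)$ at each visit after time $0$.
Set
\[
\ell_\lambda(x,y):=E_x\int_{(0,\infty)}e^{-\lambda t}\,dL^y_t .
\]
In both cases $\ell_1=\psi_1$, and $\ell_\lambda\to0$ as $\lambda\to\infty$.
The Markov property gives
\begin{align}
\ell_\lambda(\cdot,y)&=\psi_1(\cdot,y)+(1-\lambda)U_\lambda\psi_1(\cdot,y),\label{eqn:ell-res}\\
\ell_\lambda(x,y)&=\psi_\lambda(x,y)\big(\ell_\lambda(y,y)+\Delta(y)\big).\label{eqn:ell-hit}
\end{align}

\section{Sampled Markov Chains}\label{sec:sampled}

Fix a Ray process $Z$.
Let $y\in\X$ and $c\ge0$ satisfy $c\Delta(y)\le1$.
A \textit{detector} at $y$ with \textit{sensitivity} $c$ behaves as follows, conditionally on $Z$.
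If $y$ is regular, it rings at the points of a Poisson process with intensity $c\,dL^y$.
If $y$ is irregular, it rings at each visit after time $0$ independently with probability $c\Delta(y)$.
Different detectors are conditionally independent.

\begin{definition}\label{def:sampled}
Let $(\xi_j,c_j,p_j)$ be i.i.d.\ in $\X\times[0,\infty)\times[0,1]$, and suppose that
\begin{enumerate}
\item[(S1)] $c_1\Delta(\xi_1)\le1$ almost surely,
\item[(S2)] $\P(\xi_1=y,\,c_1>0)=0$ for every irregular $y$, and
\item[(S3)] $c_1=0$ almost surely on $\{p_1=1\}$.
\end{enumerate}
Place detector $j$ at $\xi_j$ with sensitivity $c_j$.
The matrices \eqref{eqn:sampled} form the \textit{sampled VTM}.
\end{definition}

\begin{lemma}\label{lem:sampled}
A sampled VTM is an ergodic exchangeable VTM. Moreover,
\begin{equation}\label{eqn:K-formula}
I-K_N=\lim_{\lambda\downarrow0}\diag(1-p_j)\,G_\lambda^{-1},\qquad G_\lambda:=\big(\one_{i=j}+c_j\ell_\lambda(\xi_i,\xi_j)\big)_{i,j\le N}.
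\end{equation}
\end{lemma}

\begin{proof}
By (S2), two detectors never ring together.
When $j$ rings, $Z$ is at $\xi_j$ and the whole system starts afresh.
Let $S$ be the first ring among the detectors in $[N]$, and put $J_\lambda(i,j)=E_{\xi_i}[e^{-\lambda S};\ j\text{ rings at }S]$.
The expected discounted number of rings of $j$ is $\sum_{r\ge1}J_\lambda^r(i,j)=c_j\ell_\lambda(\xi_i,\xi_j)$.
So $G_\lambda=(I-J_\lambda)^{-1}$, which gives \eqref{eqn:K-formula} and the measurability of $K_N$.

Start $Z$ at $\xi_i$.
Write down $i$, followed by the labels in $[N]$ in the order in which they ring.
Then repeat each letter $j$ a geometric number of times with mean $1/(1-p_j)$.
The resulting word is a MC with matrix $K_N$.
By (S3), only the initial letter can be repeated forever.
Hence, for $i\le N$, deleting $N+1$ from the word at level $N+1$ gives the word at level $N$, and $\bK$ is a VTM.
Exchangeability is clear, and ergodicity follows from the Hewitt--Savage law.
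\end{proof}

For the converse we must recognize from a resolvent that points are hit.
For L\'evy processes this is the criterion of Kesten and Bretagnolle \cite{Kesten,Bretagnolle}, and under duality hypotheses it is classical \cite[Chapter~VI]{BG}.
We need it without those hypotheses.
The proof combines Chung's last-exit method \cite{Chung} with a truncation in the spirit of Mokobodzki \cite{Mokobodzki}.

\begin{proposition}\label{prop:hit}
Let $\mu$ be a probability measure on $\X$. Put $m=\mu U_1$ and $\rho(y)=\int\psi_1(x,y)\mu(dx)$.
\begin{enumerate}
\item[(i)] For $\mu$-a.e.\ $x$ we have $\psi_1(x,y)\,m(dy)=\rho(y)\,U_1(x,dy)$.
\item[(ii)] Suppose that $m\ll\mu$ and that $U_1(x,dy)=v(x,y)m(dy)$ for $\mu$-a.e.\ $x$. Let $\sigma(y)$ be the $\mu$-essential supremum of $v(\cdot,y)$. Then $\rho\ge1/\sigma$ holds $m$-a.e.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\psi=\psi_1$.
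If $m\{y\}>0$, then $U_1(x,\{y\})=\psi(x,y)U_1(y,\{y\})$, and so $m\{y\}=\rho(y)U_1(y,\{y\})$.
This proves (i) at the atoms of $m$.
It also proves (ii) there, because $\mu\{y\}>0$ gives $\sigma(y)\ge v(y,y)=1/\rho(y)$.
It remains to treat the diffuse part $m'$ of $m$, for which countable sets can be ignored.

(i) Let $\zeta$ be an independent exponential time of mean $1$.
Let $\gamma_y=\sup\{s\in(0,\zeta):Z_s=y\}$, with $\sup\emptyset=0$.
Then $P_x(\gamma_y>s)=e^{-s}E_x\psi(Z_s,y)$, which increases to $\psi(x,y)$ as $s\downarrow0$.
For bounded Borel $F$ define
\[
k_t(x,y):=\frac1tP_x(0<\gamma_y\le t),\qquad A_tF(y):=\int F(x)k_t(x,y)\,m(dx).
\]
The Markov property gives
\begin{equation}\label{eqn:last-exit}
A_tF(y)=E_\mu\left[\frac1t\int_{(\gamma_y-t)^+}^{\gamma_y}F(Z_s)\,ds\right],
\end{equation}
and in particular $|A_tF|\le\|F\|_\infty$.
We claim that
\begin{equation}\label{eqn:A-limit}
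A_tF\to\rho F\quad\text{in }L^1(m')\text{ as }t\downarrow0.
\end{equation}

On $\{\gamma_y>0\}$ we have $Z_{\gamma_y-}=y$ unless some jump of $Z$ ends at $y$.
A path has countably many jumps, so this exception has positive probability for only countably many $y$.
Thus \eqref{eqn:last-exit} proves the claim for continuous $F$.

To extend it, fix $M>0$ and let $\beta_t(x)=\int k_t(x,y)m(dy)$.
Since $\int\beta_t\,dm\le1$, there is a compact set $B\subseteq\{\beta_t\le M\}$ with $m(B^c)\le2/M$.
Let $T=\inf\{s>0:Z_s\in B\}$, so that $Z_T\in B$ when $T<\infty$.
If $y\in B$ and $\gamma_y>0$, then either $T<\gamma_y$ or $Z_T=y$.
Hence
\[
k_t(x,y)\le E_x[k_t(Z_T,y);T<\infty]+t^{-1}P_x(T<\infty,Z_T=y).
\]
The last term vanishes for all but countably many $y$.
Therefore $\int_Bk_t(x,y)m'(dy)\le M$ for \emph{every} $x$.
It follows that for all $t$ and all bounded $F$,
\[
\int|A_tF|\,dm'\le M\|F\|_{L^1(m)}+\frac2M\|F\|_\infty .
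\]
Approximate $F$ in $L^1(m)$ by continuous functions with the same bound, and then let $M\to\infty$.
This proves \eqref{eqn:A-limit}.

Now let $0\le\phi\le1$ be Borel, and let $F\le1$ be the density of $(\phi\mu)U_1$ with respect to $m$.
Then
\[
A_tF(y)=\int\phi\,U_1k_t(\cdot,y)\,d\mu=\int\phi(x)\,\frac1t\int_0^tP_x(\gamma_y>s)\,ds\,\mu(dx),
\]
which tends to $\int\phi\,\psi(\cdot,y)\,d\mu$.
By \eqref{eqn:A-limit}, this limit equals $\rho(y)F(y)$ for $m'$-a.e.\ $y$.
As $\phi$ is arbitrary, (i) follows.

(ii) Fix a rational $M$, and let $y\in\X_0$ lie in the support of the restriction of $m$ to $\{\sigma\le M\}$.
Let $O$ be an open ball about $y$, let $D$ be its entrance time, and put $A=O\cap\{\sigma\le M\}$.
We have $U_1\one_A\le Mm(A)$ outside a $\mu$-null set.
Under $P_\mu$ the process spends no time in that set, because $m\ll\mu$.
So for almost every $\varepsilon>0$, the strong Markov property at $D+\varepsilon$ gives
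\[
E_\mu\int_{D+\varepsilon}^\infty e^{-s}\one_A(Z_s)\,ds\le Mm(A)\,E_\mu e^{-D}.
\]
The left side tends to $m(A)>0$ as $\varepsilon\downarrow0$, whence $E_\mu e^{-D}\ge1/M$.
Shrinking $O$ gives the same bound for the entrance time of $y$.
That time equals $T_y$ unless $Z_0=y$, which has positive probability for only countably many $y$.
Thus $\rho\ge1/M$ holds $m'$-a.e.\ on $\{\sigma\le M\}$.
\end{proof}

We close the section with some sampled VTMs.

\begin{example}
Let $Z$ rotate at unit speed on a disjoint union of circles.
With some probability, let $\xi$ be uniform on a randomly chosen circle, with $c\Delta(\xi)=1$ and $p=0$.
Otherwise let $c=0$ and $p=1$.
This gives Kingman's random virtual permutations.
Replacing the rotation by the flow toward the root of a real tree gives exchangeable random forests.
\end{example}

\begin{example}
If $\X$ is a single point, $c>0$ and $p=0$, then $K_N(i,j)=c_j/(c_1+\cdots+c_N)$.
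Constant $c$ gives the random walk on the infinite clique studied in \cite{EJ,Jaffe}.
Other choices of $Z$ include diffusions on trees and fractals, subordinators with drift, and stable processes of index greater than $1$.
\end{example}

\section{Compactness Theorem}\label{sec:compact}

Let $X^n$ be continuous-time MCs, without killing, on finite sets $V_n$.
Let $\mu_n$ be a probability measure of full support on $V_n$, and let $\xi^n_1,\xi^n_2,\ldots$ be i.i.d.\ with law $\mu_n$.
The resolvent densities
\[
u^n_\lambda(x,y):=\frac1{\mu_n(y)}\int_0^\infty e^{-\lambda t}P_x(X^n_t=y)\,dt
\]
satisfy $u^n_\lambda(x,y)=u^n_\lambda(y,y)E_xe^{-\lambda T_y}\le u^n_\lambda(y,y)$.
In arrays, $\lambda$ ranges over the positive rationals.

\begin{theorem}\label{thm:compact}
Suppose that for every $\lambda>0$,
\begin{enumerate}
\item[(T)] the variables $u^n_\lambda(\xi^n_1,\xi^n_1)$ are tight, and
\item[(U)] the variables $u^n_\lambda(\xi^n_1,\xi^n_2)$ are uniformly integrable.
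\end{enumerate}
Let $\theta_n$ be maps from $V_n$ to a Polish space such that the $\theta_n(\xi_1^n)$ are tight.
Then there are a Ray process $Z$ and i.i.d.\ variables $(\xi_j,r_j,b_j,\vartheta_j)$ such that, along a subsequence,
\begin{equation}\label{eqn:compact}
\big(u^n_\lambda(\xi^n_i,\xi^n_j),\,\theta_n(\xi^n_j)\big)_{\lambda,i,j}\ \Rightarrow\ \big(r_j\ell_\lambda(\xi_i,\xi_j)+b_j\one_{i=j},\,\vartheta_j\big)_{\lambda,i,j}.
\end{equation}
Here $r_j\ge0$, $b_j\ge r_j\Delta(\xi_j)$, and $\P(\xi_1=y,r_1>0)=0$ for every irregular $y$.
If $\mu$ is the law of $\xi_1$ and $\rho$ is as in Proposition~\ref{prop:hit}, then
\begin{equation}\label{eqn:m}
\mu U_1(dy)=\E[r_1\rho(\xi_1);\ \xi_1\in dy].
\end{equation}
\end{theorem}

\begin{proof}
\textit{Step 1: the limiting array.}
By (T), the left side of \eqref{eqn:compact} converges along a subsequence.
The limit $(u_\lambda(i,j),\vartheta_j)$ is exchangeable and dissociated, and $u_\lambda(i,j)\le u_\lambda(j,j)$.
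We claim that for all $i,j$, including $i=j$,
\begin{equation}\label{eqn:array-res}
\lambda\Av_ku_\lambda(i,k)=1,\qquad u_\lambda(i,j)-u_\beta(i,j)=(\beta-\lambda)\Av_ku_\lambda(i,k)u_\beta(k,j).
\end{equation}
For each $n$ these identities hold with $\mu_n$-integrals in place of averages.
The summands with $k\notin\{i,j\}$ are conditionally i.i.d.\ given $\xi_i^n,\xi_j^n$.
On $\{u^n_\beta(\xi^n_j,\xi^n_j)\le M\}$ they are uniformly integrable, by (U).
So the partial averages converge in probability to the integrals, uniformly in $n$.
This proves \eqref{eqn:array-res}.

\textit{Step 2: there is no randomness attached to pairs.}
Realize the limit as in \eqref{eqn:AH}, and let $i\ne j$.
By the law of large numbers, the last average in \eqref{eqn:array-res} is a function of $(\omega_i,\omega_j)$.
Also $\E u_\beta(i,j)=1/\beta\to0$ as $\beta\to\infty$.
Hence $u_\lambda(i,j)$ is itself a function of $(\omega_i,\omega_j)$.
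Write it as $u_\lambda(\omega_i,\omega_j)$, and write the diagonal entry as $d_\lambda(\omega_j)$.
For almost all $s,t\in[0,1]$ we then have $u_\lambda(s,t)\le d_\lambda(t)$, $\lambda\int u_\lambda(s,z)dz=1$, and
\begin{align}
u_\lambda(s,t)-u_\beta(s,t)&=(\beta-\lambda)\int u_\lambda(s,z)u_\beta(z,t)\,dz,\label{eqn:off}\\
d_\lambda(t)-d_\beta(t)&=(\beta-\lambda)\int u_\lambda(t,z)u_\beta(z,t)\,dz.\label{eqn:diag}
\end{align}

\textit{Step 3: the process.}
On a Borel set $\Sigma\subseteq[0,1]$ of full measure, the kernels $R_\lambda(s,dt)=u_\lambda(s,t)dt$ satisfy $\lambda R_\lambda1=1$ and the resolvent equation at every point.
They extend to real $\lambda$ by continuity in the supremum norm.
We now apply the Ray--Knight construction.
Let $\mathcal R$ be the smallest set of functions on $\Sigma$ that contains $1$ and $R_1\one_J$ for all rational intervals $J$, and that is closed under sums, minima, positive rational multiples, and the $R_\lambda$ with $\lambda$ rational.
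It is countable, and its members are bounded and $1$-supermedian.

Put $\iota(s)=(f(s))_{f\in\mathcal R}$, and let $\X$ be the closure of $\iota(\Sigma)$, a compact metrizable space.
By the lattice form of the Stone--Weierstrass theorem, differences of coordinate functions are dense in $C(\X)$.
Hence
\begin{equation}\label{eqn:intertwine}
(U_\lambda F)\circ\iota=R_\lambda(F\circ\iota)
\end{equation}
defines a resolvent on $C(\X)$, and the coordinate functions are $1$-supermedian for it.
Let $Z$ be its Ray process.
The identity \eqref{eqn:intertwine} extends to bounded Borel $F$.

Put $\xi_j=\iota(\omega_j)$, with law $\mu$.
Let $q(t)=\int u_1(s,t)ds$ and $\bar m(dt)=q(t)dt$.
Then $m=\mu U_1$ is the image of $\bar m$ under $\iota$.
In particular $m\ll\mu$.

\textit{Step 4: rows determine columns.}
The map $\iota$ records only the rows of the kernel.
We show that it also determines the columns up to scale, in the sense that
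\begin{equation}\label{eqn:factor}
u_1(s,t)=v(\iota s,\iota t)\,q(t)\quad\text{a.e.}
\end{equation}
for some Borel $v$.
Let $\mathcal I=\sigma(\iota)$, and let $f$ be bounded and Borel.
By a monotone class argument $R_1f$ is $\mathcal I$-measurable, and therefore so is $R_\lambda f=R_1(f+(1-\lambda)R_\lambda f)$.

The kernels $W_\beta=\beta R_{1+\beta}$ are sub-Markov and satisfy $\bar mW_\beta\le\bar m$, so they are contractions of $L^2(\bar m)$.
Since $m$ is carried by $\X_0$, we have $W_\beta g\to g$ as $\beta\to\infty$ for $g=F\circ\iota$ with $F$ continuous.
The same then holds for all $g\in L^2(\mathcal I,\bar m)$.
For contractions of a Hilbert space, $W_\beta g\to g$ implies $W_\beta^*g\to g$.
As $W_\beta f$ is $\mathcal I$-measurable, it converges weakly to the conditional expectation $\hat f$ of $f$ given $\mathcal I$ under $\bar m$.

On the other hand, $R_1W_\beta f=R_1f-R_{1+\beta}f\to R_1f$ uniformly.
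For bounded $\phi$, the measure $(\phi\,ds)R_1$ has a bounded density with respect to $\bar m$.
We conclude that $\int\phi\,R_1f\,ds=\int\phi\,R_1\hat f\,ds$.
So this bilinear form is unchanged when either argument is replaced by its conditional expectation given $\mathcal I$.
Its density $u_1(s,t)/q(t)$ with respect to $ds\otimes\bar m$ therefore has an $\mathcal I\otimes\mathcal I$-measurable version.
This is \eqref{eqn:factor}.

\textit{Step 5: identification.}
By \eqref{eqn:factor}, $U_1(x,dy)=v(x,y)m(dy)$ for $\mu$-a.e.\ $x$.
In the notation of Proposition~\ref{prop:hit}, $\sigma(\iota t)q(t)\le d_1(t)$ for $\bar m$-a.e.\ $t$.
That proposition gives $\rho\ge1/\sigma>0$ and $v=\psi_1/\rho$ almost everywhere.
Put $r(t)=q(t)/\rho(\iota t)$, with $r=0$ where $q=0$.
Then \eqref{eqn:m} holds with $r_j=r(\omega_j)$, and almost everywhere
\[
u_1(s,t)=r(t)\psi_1(\iota s,\iota t),\qquad r(t)\le d_1(t).
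\]
Substitute this into \eqref{eqn:off} and \eqref{eqn:diag} with $\beta=1$, and use \eqref{eqn:intertwine} and \eqref{eqn:ell-res}.
We obtain
\[
u_\lambda(s,t)=r(t)\ell_\lambda(\iota s,\iota t),\qquad d_\lambda(t)=r(t)\ell_\lambda(\iota t,\iota t)+b(t),
\]
where $b(t):=d_1(t)-r(t)\psi_1(\iota t,\iota t)\ge r(t)\Delta(\iota t)$.
This is \eqref{eqn:compact} with $b_j=b(\omega_j)$.
Finally, if $\P(\xi_1=y,r_1>0)>0$, then $m\{y\}>0$.
So $Z$ can spend positive time at $y$, and $y$ is regular.
\end{proof}

\section{The Representation Theorem}\label{sec:rep}

A VTM has no time scale of its own.
To apply Theorem~\ref{thm:compact}, we choose holding times under which each state is equally costly to visit.

\begin{theorem}\label{thm:rep}
A random VTM is exchangeable and ergodic if and only if it has the law of a sampled VTM.
\end{theorem}

\begin{proof}
One direction is Lemma~\ref{lem:sampled}.
For the other, let $\bK$ be exchangeable and ergodic.

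\textit{Step 1: a typical realization.}
The recurrent states split into closed classes.
By de Finetti's theorem, each class is infinite or consists of one absorbing state.
For fixed $i$, the probabilities of absorption at the states $j\neq i$ are exchangeable and summable, so they vanish.
Thus absorbing states are isolated.

Call the least element of an infinite class its \textit{root}.
For non-absorbing $j$ we define $w_j,h_j\in(0,1]$ as follows.
\begin{itemize}
\item If $j$ is transient, $1/w_j$ is the expected number of visits to $j$ starting from $j$, and $h_j=1$.
\item If $j$ is a root, $w_j=h_j=1$.
\item If $j$ belongs to a class with root $o\ne j$, then $1/w_j$ is the expected number of visits to $j$ before hitting $o$, starting from $j$. Also $h_j$ is the probability of hitting $j$ before returning to $o$, starting from $o$.
\end{itemize}
Let $e_R(j)\le1$ be the sum, over roots $o>R$, of the probability of hitting $o$ from $j$.
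This is the probability of reaching an infinite class disjoint from $[R]$.
The sequence $(e_R(j))_{j>R}$ is exchangeable.
Its mean is the expected probability of reaching, from $1$, an infinite class disjoint from $\{2,\ldots,R+1\}$, and this tends to $0$.
By monotonicity in $R$, almost surely
\begin{equation}\label{eqn:eR}
\lim_{R\to\infty}\Av_je_R(j)=0 .
\end{equation}
Since $e_R=1$ on the classes with root larger than $R$, these classes have small total frequency when $R$ is large.
Now apply de Finetti's theorem to the transient states, and to the class of each fixed state $o$.
Almost surely the empirical distributions of $(w_j,h_j)$ are tight in $(0,1]^2$, and $\Av_jh_j\one_{j\in C}>0$ for every infinite class $C$.

Fix a realization with these properties and \eqref{eqn:ergodic}, in which the absorbing states have a frequency $\alpha$.
If $\alpha=1$, the law in question is that of the identity VTM, which is sampled.
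Otherwise it suffices to show that, along a subsequence, the traces on random tuples of non-absorbing states converge in law to a sampled VTM.
Indeed, the absorbing states are restored by giving each label the values $c=0$, $p=1$ with probability $\alpha$.
After deleting them and renumbering, we may assume that there are none.

\textit{Step 2: the finite chains.}
On $\{0\}\cup[N]$ let $\mu_N(0)=1/2$ and $\mu_N(j)=1/(2N)$.
Let $X^N$ move according to $K_N$, each step from $j$ taking an exponential time of mean $w_j\mu_N(j)$.
Call the time spent at $j$, divided by $\mu_N(j)$, the \textit{local time} at $j$.
Start the chain anywhere, and stop it at its first step into a root.
By the choice of $w_j$, the local time at each $j\in[N]$ is either zero or, given that $j$ is visited, exponential with mean $1$.
So the total time $D$ spent in $[N]$ satisfies $ED\le1$ and $ED^2\le2$.

Starting from the root of $C$, we have $ED=(2N)^{-1}\sum_{j\in C\cap[N]}h_j$, which is bounded away from $0$.
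Hence $Ee^{-\lambda D}$ is bounded away from $1$.
Summing over the successive returns to the root gives
\[
\sup_N\,\max_x\,\max_{j\in C\cap[N]}u^N_\lambda(x,j)<\infty .
\]
Also $u^N_\lambda(x,j)\le1$ for transient $j$, and $u^N_\lambda(x,0)\le2/\lambda$.
The classes with root larger than $R$ contribute at most $\lambda^{-1}\sum_{j\le N}\mu_N(j)e_R(j)$ to $\E u^N_\lambda(\xi^N_1,\xi^N_2)$.
So \eqref{eqn:eR} gives both (T) and (U).

\textit{Step 3: recovering the traces.}
For $A\subseteq[N]$ let $u_{\lambda,A}^N$ be the restriction of $u^N_\lambda$ to $A\times A$.
A first-step decomposition gives
\[
\diag(w_j)\,(u^N_{\lambda,A})^{-1}=I-K^\lambda_A+\frac{\lambda}{2N}\diag(w_j).
\]
Here $K_A^\lambda(i,j)=E_i[e^{-\lambda S};\text{ the next visit to $A$ is to $j$}]$, and $S$ is the time spent outside $A$ before that visit.
On this event, $S$ is at most the time spent in $[N]$ before stepping into a root, plus, for recurrent $j$, the time needed to reach $j$ from its root.
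By Wald's identity the latter has mean at most $1/h_j$.
Therefore, entrywise,
\begin{equation}\label{eqn:recover}
\Big|\diag(w)\,(u^N_{\lambda,A})^{-1}-(I-K_A)\Big|(i,j)\le\lambda\Big(2+\frac1{h_j}\Big).
\end{equation}
The first holding time alone gives
\begin{equation}\label{eqn:first-hold}
u^N_\lambda(j,j)\ge\frac{w_j}{1+\lambda/(2N)}.
\end{equation}

\textit{Step 4: the limit.}
Apply Theorem~\ref{thm:compact} with $\theta_N(j)=(w_j,h_j)$, and with an extra isolated value for $\theta_N(0)$.
Condition each sample point to differ from $0$.
The limiting variables remain i.i.d.\ and keep the stated properties of $r_j$ and $b_j$; denote them by $(\xi_j,r_j,b_j,w_j,h_j)$.
The first $k$ sample points are distinct with probability tending to $1$.
Along a further subsequence, for every $k$, the trace on these points converges jointly with the array to a random matrix $K_k'$.

By \eqref{eqn:recover} the inverse matrices are tight.
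So the limit $u_\lambda=(r_j\ell_\lambda(\xi_i,\xi_j)+b_j\one_{i=j})_{i,j\le k}$ is invertible and satisfies \eqref{eqn:recover}.
Hence
\[
I-K_k'=\lim_{\lambda\downarrow0}\diag(w_j)\,u_\lambda^{-1}.
\]
Letting $N\to\infty$ and then $\lambda\to\infty$ in \eqref{eqn:first-hold} gives $b_j\ge w_j>0$.
Put $c_j=r_j/b_j$ and $p_j=1-w_j/b_j\in[0,1)$.
Then (S1)--(S3) hold, and $u_\lambda=G_\lambda\diag(b_j)$.
By \eqref{eqn:K-formula}, $\{K_k'\}$ is the sampled VTM.
\end{proof}

The process in Theorem~\ref{thm:rep} is not unique, since a time change of $Z$ leaves the order of the rings unchanged.
In the next section the clock is fixed by the stationary law, and uniqueness holds.

\section{Scaling Limits}\label{sec:limits}

\begin{definition}
A \textit{continuum chain} is a Ray process $Z$ with a stationary law $\mu$, together with the law of a pair $(\xi,a)\in\X\times[0,\infty)$ with $\xi\sim\mu$, such that the array \eqref{eqn:array} has $\tau=\E H_{12}<\infty$.
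Two continuum chains are \textit{isomorphic} if there is an isomorphism of the measure spaces $(\X,\mu)$ and $(\X',\mu')$, modulo null sets, that matches the stationary finite-dimensional distributions and the laws of $(\xi,a)$.
\end{definition}

A finite irreducible MC is a continuum chain with $a=0$.

Consider a continuum chain.
In Proposition~\ref{prop:hit} we have $m=\mu$ and $\rho>0$ almost everywhere.
By part (i) of that proposition and \eqref{eqn:ell-res}, $U_\lambda(x,dy)=v_\lambda(x,y)\mu(dy)$ for $\mu$-a.e.\ $x$, where $v_\lambda(x,y):=\ell_\lambda(x,y)/\rho(y)$.
Stationarity and \eqref{eqn:ell-res} give $\lambda\int v_\lambda(x,y)\mu(dx)=1$.
So \eqref{eqn:ell-hit} becomes
\begin{equation}\label{eqn:v}
v_\lambda(x,y)=\psi_\lambda(x,y)v^*_\lambda(y),\qquad v_\lambda^*(y):=v_\lambda(y,y)+\frac{\Delta(y)}{\rho(y)}=\frac1{\lambda E_\mu e^{-\lambda T_y}}.
\end{equation}
Part (ii) shows that $\psi_1(\cdot,y)$ has essential supremum $1$ for a.e.\ $y$.
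The same is true of $\psi_\lambda\ge\psi_1^{\max(\lambda,1)}$.
Thus $v^*_\lambda(y)$ is the essential supremum of $v_\lambda(\cdot,y)$.

Define the \textit{resolvent array} by
\[
u_\lambda(i,j):=v_\lambda(\xi_i,\xi_j)+b_j\one_{i=j},\qquad b_j:=a_j+\frac{\Delta(\xi_j)}{\rho(\xi_j)},
\]
so that $u_\lambda(j,j)=v^*_\lambda(\xi_j)+a_j$.
Put $\varphi_\lambda(i,j)=u_\lambda(i,j)/u_\lambda(j,j)$.
Since the mean hitting times are finite, \eqref{eqn:v} shows that as $\lambda\downarrow0$,
\begin{equation}\label{eqn:small-lambda}
\lambda u_\lambda(i,j)\to1,\qquad u_\lambda(j,j)-u_\lambda(i,j)\to H_{ij},\qquad\frac{1-\varphi_\lambda(i,j)}{\lambda}\to H_{ij}.
\end{equation}
Consequently, for all $i,j,k$,
\begin{equation}\label{eqn:green}
u_\lambda(i,k)-\varphi_\lambda(i,j)u_\lambda(j,k)\ \to\ g_j(i,k):=H_{ij}+H_{jk}-H_{ik}.
\end{equation}

Let $S_j$ be the first ring of a detector at $\xi_j$ with sensitivity $c_j=1/(\rho(\xi_j)b_j)$.
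If $b_j=0$, let $S_j=T_{\xi_j}$.
Counting discounted rings gives $\varphi_\lambda(i,j)=E_{\xi_i}e^{-\lambda S_j}$ for $i\ne j$, and hence $H_{ij}=E_{\xi_i}S_j$.
For distinct $i,j,k$, the left side of \eqref{eqn:green} is the density at $\xi_k$ of the expected discounted occupation measure before $S_j$, starting from $\xi_i$.
Monotone convergence, Kac's moment formula and the law of large numbers show that $M_r(i):=E_{\xi_i}S_j^r/r!$ satisfies
\begin{equation}\label{eqn:Kac}
M_0(i)=1,\qquad M_{r+1}(i)=\Av_k\,g_j(i,k)M_r(k).
\end{equation}

\begin{lemma}\label{lem:determine}
The resolvent array and the sequence $(a_j)$ are almost surely given by a measurable function of the hitting array, the same function for all continuum chains.
Moreover, $\Psi(x):=(v_1(x,\xi_{2j}))_{j\in\N}$ is almost surely injective on a set of full $\mu$-measure.
\end{lemma}

\begin{proof}
The triangle inequality for mean hitting times gives $g_j(i,k)\le H_{jk}+H_{kj}$.
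So $M_r(i)\le\kappa_j^r$, where $\kappa_j=\Av_k(H_{jk}+H_{kj})<\infty$.
Thus the law of $S_j$ is determined by its moments, which \eqref{eqn:Kac} computes from the hitting array.
This determines $\varphi_\lambda$.
The first claim now follows from
\[
u_\lambda(j,j)=\frac1{\lambda\Av_i\varphi_\lambda(i,j)},\qquad a_j=u_1(j,j)-\sup_{i\ne j}u_1(i,j).
\]

For the second claim, fix a countable dense set of functions $F\in C(\X)$.
By Fubini's theorem, almost surely $U_1F(x)=\Av_jv_1(x,\xi_{2j})F(\xi_{2j})$ for all these $F$ and $\mu$-a.e.\ $x$.
So $\Psi(x)$ determines $U_1(x,\cdot)$, and by the resolvent equation it determines every $U_\lambda(x,\cdot)$.
For $x\in\X_0$, the measures $\lambda U_\lambda(x,\cdot)$ converge weakly to the point mass at $x$ as $\lambda\to\infty$.
\end{proof}

From now on, $X^n$ is irreducible with stationary law $\mu_n=\pi_n$, mean hitting times $H_n$ and Kemeny constant $\tau_n$.

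\begin{theorem}\label{thm:limits}
If $\tau_n\le1$ for all $n$, then along a subsequence the hitting and resolvent arrays of $X^n$ converge jointly in law to those of a continuum chain with $\tau\le1$.
Conversely, the hitting array of every continuum chain with $\tau\le1$ is such a limit.
In particular, the laws of these hitting arrays form a compact set in which those of finite MCs are dense.
\end{theorem}

\begin{proof}
Let $\bar H_n(y)=\sum_x\pi_n(x)H_n(x,y)$, which has mean $\tau_n$ under $\pi_n$.
By \eqref{eqn:v} and Jensen's inequality, $u^n_\lambda(y,y)\le\lambda^{-1}e^{\lambda\bar H_n(y)}$.
This gives (T).
Every column of $u^n_\lambda$ has $\pi_n$-mean $1/\lambda$, so
\[
\E\big[u_\lambda^n(\xi^n_1,\xi^n_2);\,u_\lambda^n(\xi^n_1,\xi^n_2)>M\big]\le\lambda^{-1}\P\big(u_\lambda^n(\xi^n_2,\xi^n_2)>M\big).
\]
This gives (U).
Apply Theorem~\ref{thm:compact}.
The column means pass to the limit as in Step~1 of its proof, so $r_j\rho(\xi_j)=1$.
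By \eqref{eqn:m}, $\mu U_1=\mu$, and so $\mu$ is stationary.
Put $a_j=b_j-r_j\Delta(\xi_j)\ge0$.
The limiting array is then the array $u_\lambda(i,j)$ defined above, and \eqref{eqn:v} holds.

It remains to identify the limit of the hitting times.
The random target lemma \cite[Chapter~2]{AF} states that $\sum_z\pi_n(z)H_n(x,z)=\tau_n$ for every $x$.
With the triangle inequality it gives $\max_xH_n(x,y)\le1+\bar H_n(y)$.
Kac's formula then yields
\[
0\le H_n(x,y)-\frac{1-E_xe^{-\lambda T_y}}{\lambda}\le\frac\lambda2E_xT_y^2\le\lambda\big(1+\bar H_n(y)\big)^2 .
\]
Hence the hitting arrays converge, jointly with the resolvent arrays, to $H'_{ij}:=\lim_{\lambda\downarrow0}(1-\varphi_\lambda(i,j))/\lambda$.
Fatou's lemma gives $\E H'_{12}\le1$.
Since $\varphi_\lambda(i,j)\le\psi_\lambda(\xi_i,\xi_j)$ for $i\ne j$, we have $E_{\xi_i}T_{\xi_j}\le H'_{ij}<\infty$.
So \eqref{eqn:small-lambda} applies, and $H'_{ij}=H_{ij}$.

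For the converse, first take a continuum chain with $a>0$.
Atoms of $\mu$ are regular, so we may form the sampled VTM with $c_j=1/(\rho(\xi_j)b_j)$ and $p_j=0$.
Let $X^N$ move according to $K_N$, each step from $j$ taking an exponential time of mean $b_j/N$.
On $[N]$ we have $u_\lambda=G_\lambda\diag(b_j)$, so by \eqref{eqn:K-formula} the generator of $X^N$ is $-N\lim_{\lambda\downarrow0}u_\lambda^{-1}$.
All entries of $\lambda u_\lambda$ tend to $1$, so this generator has zero row and column sums.
The chain is irreducible because all entries of $G_\lambda$ are positive, and its stationary law is uniform.

The left side of \eqref{eqn:green} is $b_k$ times the expected number of visits to $k$ before $j$, for the chain $J_\lambda$ of Lemma~\ref{lem:sampled} started at $i$.
Letting $\lambda\downarrow0$ gives
\[
H_N(i,j)=\frac1N\sum_{k\le N}g_j(i,k).
\]
By \eqref{eqn:Kac} with $r=0$, this converges to $H_{ij}$, almost surely and in $L^1$.
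Exchangeability gives $N^{-2}\sum_{i,j\le N}|H_N(i,j)-H_{ij}|\to0$ in $L^1$, and so almost surely along a subsequence.
By the strong law for $U$-statistics, along this subsequence the hitting arrays of the chains $X^N$ almost surely converge in law to $(H_{ij})$, and $\tau_N\to\tau$.

For a general continuum chain with $\tau\le1$, apply this to $a+\varepsilon$ and let $\varepsilon\downarrow0$ along a diagonal sequence.
Speeding up time by factors that tend to $1$ makes the Kemeny constants at most $1$.
\end{proof}

The next proof follows the usual reconstruction of a function from its matrix distribution \cite{Vershik}.

\begin{theorem}\label{thm:unique}
Two continuum chains have hitting arrays with the same law if and only if they are isomorphic.
\end{theorem}

\begin{proof}
An isomorphism preserves $v_\lambda$ almost everywhere.
So it preserves the essential suprema $v_\lambda^*$, the functions $\psi_\lambda$, and the mean hitting times.

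Conversely, couple the two samples so that their hitting arrays coincide.
By Lemma~\ref{lem:determine}, the resolvent arrays and the $a_j$ coincide as well.
Consider the conditional law of
\[
\big(\Psi(\xi_1),\,a_1,\,\Psi(\xi_3),\,(v_\lambda(\xi_1,\xi_3))_\lambda\big)
\]
given the even-indexed points.
It is the limit of the empirical laws along disjoint pairs of odd indices, so it is the same for both chains.
The maps $\Psi$ and $\Psi'$ are injective modulo null sets.
Therefore $(\Psi')^{-1}\circ\Psi$ is an isomorphism of measure spaces that preserves the law of $(\xi,a)$ and all the $v_\lambda$.
It intertwines the resolvents on $L^2$, hence the semigroups, and so it matches the finite-dimensional distributions.
\end{proof}

Finally we turn to the processes.
The first part of the following theorem applies to any given embedding of the state spaces, and the second shows that a suitable embedding always exists.

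\begin{theorem}\label{thm:process}
Suppose that $\tau_n\le1$ and that the hitting arrays of $X^n$ converge in law to that of a continuum chain.
\begin{enumerate}
\item[(i)] Let $f_n$ and $f$ be Borel maps from $V_n$ and $\X$ to a Polish space, such that
\begin{equation}\label{eqn:marked}
\big(H_n(\xi^n_i,\xi^n_j),f_n(\xi^n_j)\big)_{i,j}\Rightarrow\big(H_{ij},f(\xi_j)\big)_{i,j}.
\end{equation}
Then the stationary processes $f_n(X^n)$ converge to $f(Z)$ in finite-dimensional distributions, and in law for the topology of local convergence in measure.
\item[(ii)] There are maps $f_n:V_n\to\X$ for which \eqref{eqn:marked} holds with $f$ the identity.
\item[(iii)] The time that $X^n$ takes to hit $\xi_2^n$ from $\xi_1^n$ converges in law to the time $S_2$ for $Z$ started at $\xi_1$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:limits} and Lemma~\ref{lem:determine}, in every subsequential limit the resolvent array is the same function of the hitting array.
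So the convergence of the hitting arrays holds jointly with that of the resolvent arrays, and the same is true of \eqref{eqn:marked}.
Taking the expectation of $\varphi_\lambda(1,2)$ proves (iii).

(i) Choose a metric $d\le1$ on the target space.
For a bounded Lipschitz function $F$, put
\[
\Phi_n(s_1,\ldots,s_k):=E_{\pi_n}F\big(f_n(X^n_0),f_n(X^n_{s_1}),\ldots,f_n(X^n_{s_1+\cdots+s_k})\big),
\]
and define $\Phi$ in the same way from $f(Z)$.
The integral of $\Phi_n$ against $\prod_r\lambda_re^{-\lambda_rs_r}ds_r$ is
\[
\E\Big[F\big(f_n(\xi^n_1),\ldots,f_n(\xi^n_{k+1})\big)\prod_{r=1}^k\lambda_ru^n_{\lambda_r}(\xi^n_r,\xi^n_{r+1})\Big].
\]
The products are nonnegative with mean $1$, and so is their limit in law.
They are therefore uniformly integrable.
Hence the Laplace transforms of $\Phi_n$ converge to that of $\Phi$ at rational arguments.

Let $\eta_n(t)=E_{\pi_n}d(f_n(X^n_0),f_n(X^n_t))$, and define $\eta$ likewise.
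Stationarity, right-continuity and Lusin's theorem give $\eta(t)\to0$ as $t\downarrow0$.
Stationarity also gives $\eta_n(t)\le\eta_n(s)+\eta_n(s+t)$.
Integrating against $\lambda e^{-\lambda s}ds$, we obtain
\[
\limsup_n\sup_{t\le1/\lambda}\eta_n(t)\le(1+e)\int_0^\infty\lambda e^{-\lambda s}\eta(s)\,ds,
\]
and the right side tends to $0$ as $\lambda\to\infty$.
So the $\Phi_n$ are equicontinuous and $\Phi$ is continuous.
Uniqueness of Laplace transforms gives $\Phi_n\to\Phi$ pointwise.
The same bound shows that the paths are approximated in measure by their discretizations on a fine grid, uniformly in $n$.
This gives the convergence in law.

(ii) Put $\Psi_n(x)=(u^n_1(x,\xi^n_{2j}))_{j\in\N}$.
Let $\Lambda_n$ be the conditional law of $(H_n(\xi^n_i,\xi^n_j),\Psi_n(\xi^n_j))_{i,j\text{ odd}}$ given the even-indexed points.
Define $\Lambda$ in the same way from $\Psi$.
Disjoint sets of odd indices give conditionally independent copies.
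So all moment measures of $\Lambda_n$ converge to those of $\Lambda$, and $\Lambda_n\Rightarrow\Lambda$.

Fix a realization of $\Psi$ that is injective modulo null sets and for which $\Lambda$ lies in the support of its law.
We can then choose realizations of $\Psi_n$ with $\Lambda_n\to\Lambda$.
In other words, \eqref{eqn:marked} holds for the deterministic maps $\Psi_n$ and $\Psi$.
Take a Borel map $\Gamma:\R^\N\to\X$ with $\Gamma(\Psi(x))=x$ for $\mu$-a.e.\ $x$.
With respect to the law of $\Psi$, it is the limit in measure of finitely valued maps $\Gamma_k$ that are continuous almost everywhere.
Then \eqref{eqn:marked} holds for $\Gamma_k\circ\Psi_n$ and $\Gamma_k\circ\Psi$.
So $f_n=\Gamma_{k(n)}\circ\Psi_n$ has the required property if $k(n)\to\infty$ slowly enough.
\end{proof}

We end with three examples.

\begin{example}
If $\mu$ is a point mass, then $H_{ij}=a_j$ for $i\ne j$, and $S_j$ is exponential with mean $a_j$.
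This is the familiar regime of almost exponential hitting times \cite{Aldous}, and it contains the limit of the complete graphs.
Theorem~\ref{thm:B} shows that, along subsequences, the only alternative to this regime is a scaling limit with more than one state.
\end{example}

\begin{example}\label{ex:cycles}
On $\mathbb Z/n\mathbb Z$, let $X^n$ jump by $+1$ at rate $n$.
The limit is the unit-speed rotation of $\R/\mathbb Z$, with $a=0$.
It has no transition densities.
All commute times between distinct states are equal, as they are on a complete graph, so they do not determine the limit.
Now let $X^n$ jump by $+1$ and by $+2$, each at rate $n/3$.
The process $Z$ is unchanged.
But a lap now visits a given distant state with probability tending to $2/3$, so $a=1/2$.
Thus the term $a_j$ cannot be dropped from \eqref{eqn:array}.
\end{example}

\begin{example}\label{ex:star}
Let $X^n$ live on a star with three leaves.
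Each leaf jumps to the center at a fixed rate, and the center jumps to each leaf at rate $n$.
The limit is a MC on the three leaves.
Wherever $f_n$ sends the center, some jump between two leaves passes briefly through a third value.
So no choice of $f_n$ gives convergence in the Skorokhod topology.
\end{example}

\end{document}
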